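\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lin}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\inv}{_{\mathrm{inv}}}
\newcommand{\pc}[1]{\mathrm P\C^{#1}}
\newcommand{\lerg}{\textbf{($\Lin$-erg)}}
\newcommand{\pur}{\textbf{(Pur)}}
\newcommand{\acc}{\textbf{(Acc)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\title[Stochastic Schr\"odinger equations without purification]
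{Convergence Rates for Stochastic Schr\"odinger Equations without Purification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The law of a quantum trajectory is known to converge exponentially fast when the mean evolution is ergodic and the trajectory purifies. We remove the purification assumption. For every finite-dimensional stochastic Schr\"odinger equation, uniqueness of the invariant measure is equivalent to convergence in Wasserstein distance at rate $\exp(-\lambda t^{1/4})$. For every diffusive equation it is equivalent to exponential convergence. The same holds with invertible jump operators, outside an explicit family of tensor product equations. For that family it follows from the spectral gap conjecture for compact simple Lie groups, implies this conjecture for $\mathrm{SO}(3)$, and holds unconditionally if the jump operators have algebraic entries.
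\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A continuously monitored quantum system on $\C^k$ is specified by a self-adjoint matrix $H$ and two finite families of matrices: $(L_i)_{i\in I_b}$ for the diffusive signals and $(C_j)_{j\in I_p}$ for the counting signals. Its mean evolution is generated by the Lindblad operator
\[
\Lin(\rho)=K\rho+\rho K^*+\sum_iL_i\rho L_i^*+\sum_jC_j\rho C_j^*,\qquad
K=-\mathrm iH-\tfrac12\Big(\sum_iL_i^*L_i+\sum_jC_j^*C_j\Big).
\]
The state conditioned on the signals, called the quantum trajectory, solves
\begin{equation}\label{eq:SME}
\begin{aligned}
\dd\rho_t=\Lin(\rho_{t-})\,\dd t&+\sum_i\Big(L_i\rho_{t-}+\rho_{t-}L_i^*-\tr\big((L_i+L_i^*)\rho_{t-}\big)\rho_{t-}\Big)\dd B_i(t)\\
&+\sum_j\Big(\frac{C_j\rho_{t-}C_j^*}{\tr(C_j\rho_{t-}C_j^*)}-\rho_{t-}\Big)\big(\dd N_j(t)-\tr(C_j\rho_{t-}C_j^*)\,\dd t\big),
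\end{aligned}
\end{equation}
with independent Brownian motions $B_i$ and counting processes $N_j$ of intensity $\tr(C_j\rho_{t-}C_j^*)$. Restricted to rank-one projectors, \eqref{eq:SME} is the stochastic Schr\"odinger equation. It defines a Markov process $(\hat x_t)_t$ on the projective space $\pc k$. We write $\mu_t$ for the law of $\hat x_t$, and $W_1$ for the Wasserstein distance associated with $d(\hat x,\hat y)=(1-|\langle x,y\rangle|^2)^{1/2}$, where $x,y$ are unit representatives.

Call a subspace \emph{invariant} if it is stable under $K$, the $L_i$ and the $C_j$. Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP} consider two assumptions.
\begin{description}
\item[\lerg] There is exactly one minimal nonzero invariant subspace $E$.
\item[\pur] On no subspace of dimension at least two are the compressions of all the $L_i+L_i^*$ and $C_j^*C_j$ scalar.
\end{description}
Under both, they prove that there is a unique invariant probability measure $\mu\inv$, and that there are $C,\lambda>0$ with
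\begin{equation}\label{eq:exp}
W_1(\mu_t,\mu\inv)\le C\e^{-\lambda t}\qquad\text{for all $t\ge0$ and all initial laws.}
\end{equation}
The discrete-time version is in \cite{BFPPd}. Purification, or a contractivity condition in its place, also underlies the recent works \cite{ABBP,BLV,BAGG}.

A trajectory that does not purify moves asymptotically between the \emph{dark subspaces} of Maassen and K\"ummerer \cite{MK}. In discrete time, Benoist, Pellegrini and Szczepanek \cite{BPS} classified the invariant measures in this situation by the orbits of a compact group, and thereby characterized uniqueness; see \cite{BQ} for i.i.d.\ matrices. They proved exponential convergence for the law of the dark subspace. This gives no rate for the state itself, since the motion inside a dark subspace is isometric. Our goal is to obtain such a rate. We use the following assumption, which turns out to be necessary.
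\begin{description}
\item[\acc] There is a point of $\pc k$ such that, for each of its neighborhoods $O$ and each initial state, $\hat x_t\in O$ has positive probability for some $t\geq0$.
\end{description}

\begin{thm}\label{thm:A}
For any $H$, $(L_i)$ and $(C_j)$, the following are equivalent, and they imply \lerg.
\begin{enumerate}[label=(\roman*)]
\item Assumption {\acc} holds.
\item The process $(\hat x_t)_t$ has a unique invariant probability measure.
\item There are a probability measure $\mu\inv$ and $C,\lambda>0$ such that, for all $t\ge0$ and all initial laws,
\[W_1(\mu_t,\mu\inv)\le C\exp(-\lambda t^{1/4}).\]
\end{enumerate}
\end{thm}

Our main result upgrades (iii) to \eqref{eq:exp}. Its only exception is a subsystem that feels nothing but unitary kicks at the jump times. Precisely, a \emph{splitting} of the equation is a linear isomorphism
\[E\simeq\bigoplus_{a=1}^pV_a\otimes\C^r,\qquad r\ge2,\quad V_a\ne\{0\},\]
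in which $K$ and the $L_i$ belong to $\bigoplus_a\End(V_a)\otimes\Id$, and each $C_j$ maps each summand onto a summand by a map $v\otimes u$ with $u$ unitary. The \emph{kick group} $\Delta\subset\mathrm{PU}(r)$ is generated by the unitary factors of those products of the $C_j$ that preserve $V_1\otimes\C^r$.

A dense subgroup $\Delta$ of a compact group $G$ has a \emph{spectral gap} if there are $g_1,\dots,g_n\in\Delta$ and $c>0$ such that $\max_l\|\pi(g_l)\xi-\xi\|\ge c\|\xi\|$ for all nontrivial irreducible unitary representations $\pi$ of $G$ and all vectors $\xi$.

\begin{thm}\label{thm:B}
Assume that the invariant measure is unique and that the $C_j$, if there are any, are invertible on $E$. Then \eqref{eq:exp} holds, unless the equation has a splitting whose kick group is a dense subgroup without spectral gap of a connected compact simple Lie group. In particular, \eqref{eq:exp} holds in each of the following cases:
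\begin{enumerate}[label=(\alph*)]
\item the equation is diffusive, that is, $I_p=\emptyset$;
\item the $C_j$ have algebraic entries, with $H$ and the $L_i$ arbitrary;
\item some polynomial in $K$ and the $L_i$ has a simple eigenvalue on $E$.
\end{enumerate}
\end{thm}

The ideal statement would be that uniqueness always implies \eqref{eq:exp}. Theorem~\ref{thm:B} proves it for diffusive equations. For invertible jumps, it reduces it to the conjecture that every dense subgroup of a connected compact simple Lie group has a spectral gap \cite{BdS}. Conversely, the ideal statement for $k=2$ implies this conjecture for $\mathrm{SO}(3)$ (Proposition~\ref{prop:nec}), where it is open even for almost every pair of generators (see \cite{PS}). We leave one further case open: when a jump operator is singular on $E$ and the trajectory does not purify, we only prove the rate of Theorem~\ref{thm:A}.

The proofs use Fourier analysis on the compact group of \cite{BPS}. Two external results are essential: Varj\'u's estimate \cite{Va}, and the work of Benoist and de Saxc\'e \cite{BdS} extending that of Bourgain and Gamburd \cite{BG}. Borda \cite{Bo} used the former to obtain the rate $\exp(-cn^{1/3})$ for i.i.d.\ walks on compact semisimple groups. Here the increments are dependent, as in a compact group extension of a hyperbolic system. From that theory we borrow twisted transfer operators and Brin's transitivity group; see Dolgopyat \cite{Do}, and \cite{CS,Na} for cases of exponential mixing. Our main new step shows that a nontrivial transitivity group forces the non-concentration needed in \cite{BdS}, with no arithmetic assumption and no separation or doubling assumption on the stationary measure.

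Section~\ref{sec:model} sets up the model and the compact group. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:A} and~\ref{sec:B}. Section~\ref{sec:nec} shows why a spectral gap has to appear, and Section~\ref{sec:ex} contains examples.

\section{Construction of the model and of the compact group}\label{sec:model}

Positive constants $C,c,\lambda$ may change from line to line. Matrices carry the operator norm, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The notation $A\sim S_t$, $B\sim S_s$, \dots\ always refers to independent copies.

\subsection{The linear equation}
Under a probability $\pp$, let $W_i$ and $N_j$ be independent standard Brownian motions and Poisson processes, and let
\[
\dd S_t=\big(K+\tfrac{\#I_p}2\Id\big)S_{t-}\,\dd t+\sum_iL_iS_{t-}\,\dd W_i(t)+\sum_j(C_j-\Id)S_{t-}\,\dd N_j(t),\qquad S_0=\Id.
\]
We take the following facts from \cite[Sections 1--3]{BFPP}. The matrix $S_{t+s}$ has the law of $AB$ with $A\sim S_t$, $B\sim S_s$. One has $\ee(S_t\rho S_t^*)=\e^{t\Lin}(\rho)$, hence $\ee(S_t^*S_t)=\Id$ and $\ee\|S_t\|^2\le k$. Starting from a unit vector $x$, the law of $\hat x_t$ is that of $\widehat{S_tx}$ under $\|S_tx\|^2\dd\pp$. Under \lerg, there is a unique invariant density matrix $\rho\inv$, and
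\begin{equation}\label{eq:mean}
\|\e^{t\Lin}(\rho)-\rho\inv\|\le C\e^{-\lambda t}
\end{equation}
for all density matrices $\rho$. It is standard that $\rho\inv$ has range $E$, and that a subspace is invariant if and only if each $S_t$ preserves it almost surely.

A \emph{cone} is a set stable under complex scalars. A function on a cone is \emph{homogeneous} if $f(zx)=|z|^2f(x)$ for $z\in\C$. For such a function put
\[
P_tf(x)=\ee f(S_tx),\qquad \|f\|_\infty=\sup_{\|x\|=1}\|f(x)\|,\qquad
[f]=\sup_{x\ne y}\frac{\|f(x)-f(y)\|}{(\|x\|+\|y\|)\|x-y\|}.
\]
Then $\|f\|_\infty\le[f]$, and $[f]$ is comparable to $\|f\|_\infty$ plus the Lipschitz constant of $f$ on unit vectors. Functions on $\pc k$ are identified with homogeneous functions $F$ on $\C^k$, and $(P_t)_t$ is then the semigroup of $(\hat x_t)_t$. A $1$-Lipschitz function bounded by $1$ has $[F]\le2$. By the Cauchy--Schwarz inequality,
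\begin{equation}\label{eq:lip}
[P_tF]\le[F].
\end{equation}

\subsection{Dark subspaces}\label{sec:dark}
Assume \lerg. The restriction of $S_t$ to $E$ solves an equation of the same type. Until further notice we work with this restriction, so that $E=\C^k$ and $\rho\inv>0$.

Let $\Gamma$ be the closure of $\bigcup_{t\ge0}\C\cdot\operatorname{supp}S_t$. It is a semigroup acting irreducibly on $\C^k$. A subspace is \emph{dark} if every element of $\Gamma$ restricts on it to a multiple of an isometry. Let $r$ be the largest dimension of a dark subspace. Let $\varsigma(w)$ be the $(r+1)$-th singular value of $w$, with $\varsigma=0$ if $r=k$. Propositions~\ref{prop:dark} and~\ref{prop:trans} are continuous-time forms of results in \cite{BPS}. We include short proofs, based on the martingale of \cite{BFPP}.

\begin{prop}\label{prop:dark}
We have $\ee\,\varsigma(S_t)^2\le C\e^{-\lambda t}$. Moreover, there are an isometry $J_0:\C^r\to\C^k$ with dark range and a linear map $Q_0:\C^k\to\C^r$ such that $Q_0J_0=\Id$ and $J_0Q_0\in\Gamma$.
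\end{prop}

\begin{proof}
Let $D$ be dark of dimension $r$ and let $0\ne w\in\Gamma$. By irreducibility $wvD\ne\{0\}$ for some $v\in\Gamma$. Then $wv$ is injective on $D$, so $w$ has rank at least $r$.

Put $R_t=S_t/\|S_t\|_2$. Under the law $\pp^{\rm ch}$ with density $\|S_t\|_2^2/k$ up to time $t$, the martingale $M_t=R_t^*R_t$ converges in $\mathrm L^1$ \cite[Theorem 2.4]{BFPP}. Hence, for each $t$ and as $n\to\infty$,
\[
\ee^{\rm ch}\psi_t(R_n)=\ee^{\rm ch}\|M_{n+t}-M_n\|\to0,\qquad
\psi_t(R):=\ee\big\|R^*S_t^*S_tR-\|S_tR\|_2^2\,R^*R\big\|.
\]
Any $R$ in the support of a weak limit point of the laws of $R_n$ is thus a nonzero element of $\Gamma$ at which all the continuous functions $\psi_t$ vanish. Its range is dark, so its rank is $r$. Consequently
\[\ee\|\wedge^{r+1}S_n\|^{2/(r+1)}=k\,\ee^{\rm ch}\|\wedge^{r+1}R_n\|^{2/(r+1)}\to0.\]
As a function of time, the left side is bounded and submultiplicative, so it decays exponentially. It dominates $\ee\,\varsigma(S_t)^2$.

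Take $R$ as above and write $R=J_0Q$ with $J_0$ an isometry. Replacing $R$ by $Rv$ with a suitable $v\in\Gamma$, we may assume that $u=QJ_0$ is unitary. Then $R^n=J_0u^{n-1}Q$ accumulates at $J_0u^{-1}Q$, and we take $Q_0=u^{-1}Q$.
\end{proof}

Define
\[\cJ=\Gamma J_0,\qquad\cQ=Q_0\Gamma,\qquad\cZ=Q_0\Gamma J_0.\]
These cones are closed; for instance $\cJ=\{J:JQ_0\in\Gamma\}$. They satisfy
\[\cQ\cJ\subset\cZ,\qquad\cJ\cQ\subset\Gamma,\qquad\Gamma\cJ\cZ\subset\cJ,\qquad\cZ\cQ\Gamma\subset\cQ.\]
Elements of $\cJ$ are multiples of isometries, and $\cZ$ is a semigroup of multiples of unitaries. The classes $\hat Z$ of the nonzero $Z\in\cZ$ therefore form a compact group $G\subset\mathrm{PU}(r)$. In particular $\cZ\setminus\{0\}$ is a group. The cone $\cZ$ is a real algebraic set: its unitary elements form a compact group, hence are the zeros of a nonnegative polynomial, which we may average over phases and homogenize with $\tr(Z^*Z)/r$.

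By irreducibility, the ranges of the $J\in\cJ$ span $\C^k$, and the kernels of the $Q\in\cQ$ have trivial intersection. So each nonzero $J\in\cJ$ has a left inverse $Q\in\cQ$, and $J'Q$ maps $J$ to $J'$. Thus $\Gamma$ is transitive on $\cJ\setminus\{0\}$, and likewise on $\cQ\setminus\{0\}$. Finally, for unit $Q\in\cQ$ and $J\in\cJ$, we have by \eqref{eq:mean}
\begin{equation}\label{eq:mass}
\ee\|S_tJ\|^2=1,\qquad \ee\|QS_tJ\|^2=\tr(Q\rho\inv Q^*)+O(\e^{-\lambda t}).
\end{equation}
We fix $T_1$ such that the second expectation is uniformly bounded below for $t\ge T_1$.

\begin{lem}\label{lem:approx}
Let $w\in\Gamma$, and let $J\in\cJ$ have norm one, with $wJ\ne0$. There is $Q'\in\cQ$ such that $Q'J=\Id$ and
\[\|Q'x\|\le C\frac{\|wx\|}{\|wJ\|}\quad(x\in\C^k),\qquad \|w-wJQ'\|\le C\frac{\varsigma(w)\|w\|}{\|wJ\|}.\]
\end{lem}

\begin{proof}
Choose a unit $Q$ in a fixed finite subset of $\cQ$ with $\|QwJ\|\ge c\|wJ\|$, and put $Q'=(QwJ)^{-1}Qw$. Only the last bound needs proof. We have $w-wJQ'=\Pi w$, where $\Pi=\Id-wJ(QwJ)^{-1}Q$ satisfies $\|\Pi\|\le C$ and $\Pi wJ=0$. This settles the case $\|wJ\|\le2\varsigma(w)$. Otherwise write $w=w_0+R$ with $w_0$ of rank $r$ and $\|R\|=\varsigma(w)$. The singular values of $w_0J$ are at least $\|wJ\|/2$, so $w_0=w_0JM$ with $\|M\|\le2\|w\|/\|wJ\|$. Then $\Pi w=\Pi R-\Pi RJM$, which gives the bound.
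\end{proof}

Choosing $J$ in a fixed finite set with $\|wJ\|\ge c\|w\|$, we obtain measurable maps $J_w=wJ$ and $Q_w=Q'$, both zero for $w=0$, such that
\begin{equation}\label{eq:tilde}
\tilde w:=J_wQ_w\in\Gamma,\qquad\|w-\tilde w\|\le C\varsigma(w),\qquad\|J_w\|\le\|w\|,\qquad\|Q_w\|\le C.
\end{equation}

\subsection{Transitivity}
The next statement concerns the original, unrestricted equation.

\begin{prop}\label{prop:trans}
If {\acc} holds, or if the invariant measure is unique, then {\lerg} holds and $G$ is transitive on $\pc r$.
\end{prop}

\begin{proof}
Either hypothesis forbids two disjoint nonempty compact absorbing sets. Indeed, each would contain the point given by \acc, and each carries an invariant measure by the Feller property. Two minimal invariant subspaces would give such sets, so {\lerg} holds. For $0\ne y\in\C^r$, the set $\{\widehat{Jy}:0\ne J\in\cJ\}$ is compact and absorbing. Given $y,y'$, there are thus $J,J'\in\cJ$ with $Jy=J'y'\ne0$. Applying a left inverse $Q\in\cQ$ of $J$ gives $y=QJ'y'$.
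\end{proof}

By the classification of transitive actions on spheres (\cite{MS}, see also \cite[Theorem 1.3]{BPS}), a transitive closed subgroup of $\mathrm{PU}(r)$ is either $\mathrm{PU}(r)$ or a conjugate of $\mathrm{Sp}(r/2)/\{\pm1\}$. For $r\ge2$ it is a connected simple Lie group with trivial center.

\section{Invariant measure and convergence in Wasserstein distance}\label{sec:A}

In Sections~\ref{sec:A} and~\ref{sec:B} we assume that {\lerg} holds and that $G$ is transitive. We keep the conventions of Section~\ref{sec:dark}.

The letter $\pi$ denotes a nontrivial irreducible unitary representation of $G$, and $|\pi|$ is $3$ plus the norm of its highest weight. We use the following standard facts. The map $\pi$ is $C|\pi|$-Lipschitz, its Casimir eigenvalue is at least $c|\pi|^2$, and $c|\pi|\le\dim\pi\le|\pi|^C$. At most $n^C$ representations satisfy $|\pi|\le n$.

Put $\pi^\sharp(Z)=\|Z\|^2\pi(\hat Z)$ for $Z\in\cZ$, so that $[\pi^\sharp]\le C|\pi|$. For a finite measure $m$ on $G$ put $\pi(m)=\int\pi\,\dd m$. For $Q\in\cQ$ and $J\in\cJ$, let $\nu_t^{Q,J}$ be the image of $\|QS_tJ\|^2\dd\pp$ by $\widehat{QS_tJ}$. Then $\pi(\nu_t^{Q,J})=\ee\,\pi^\sharp(QS_tJ)$, and
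\begin{equation}\label{eq:mix}
\nu_{t_1+s+t_2}^{Q,J}=\ee\,\nu_s^{QA,BJ},\qquad A\sim S_{t_1},\ B\sim S_{t_2}.
\end{equation}
Let $\theta_\pi(t)\le1$ be the least number such that $\|\pi(\nu_t^{Q,J})\|\le\theta_\pi(t)\,\nu_t^{Q,J}(G)$ for all $Q,J$. We first reduce both theorems to bounds on $\theta_\pi$.

Let $\mathcal B_\pi$ be the space of functions $f$ from $\cJ$ to the space of $\pi$ such that $[f]<\infty$ and $f(JZ)=\pi^\sharp(Z)^*f(J)$ for all $Z\in\cZ$.

\begin{lem}\label{lem:LY}
There is a constant $C_\star$ such that, for the norm $\|f\|_\pi=\max\big(\|f\|_\infty,[f]/(C_\star|\pi|)\big)$ on $\mathcal B_\pi$ and all $\pi$ and $t,\ell\ge0$,
\[\|P_t\|_\pi\le C,\qquad\|P_{t+2\ell}\|_\pi\le\theta_\pi(t)+C|\pi|\e^{-\lambda\ell}.\]
\end{lem}

\begin{proof}
Clearly $\|P_tf\|_\infty\le\|f\|_\infty$. Let $J,J'\in\cJ$ have norm one and let $w\in\Gamma$. To bound $f(wJ)-f(wJ')$ we may assume $\|wJ'\|\le\|wJ\|\ne0$. Take $Q'$ from Lemma~\ref{lem:approx} and put $Z=Q'J'$. Then $\|Z\|\le C$ and
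\[Z-\Id=Q'(J'-J),\qquad wJ'-wJZ=(w-wJQ')(J'-J).\]
It follows that
\begin{equation}\label{eq:two}
\begin{aligned}
\|f(wJ')-f(wJZ)\|&\le C[f]\,\varsigma(w)\|w\|\,\|J-J'\|,\\
\|f(wJZ)-f(wJ)\|&\le C|\pi|\,\|f\|_\infty\|w\|^2\|J-J'\|.
\end{aligned}
\end{equation}
Taking $w=S_\ell$ and using Proposition~\ref{prop:dark}, we get a constant $C_\star$ with
\begin{equation}\label{eq:LY}
[P_\ell f]\le C\e^{-\lambda\ell}[f]+C_\star|\pi|\,\|f\|_\infty.
\end{equation}

Next, $P_{t+\ell}f(J)=\ee f(ABJ)$ with $A\sim S_\ell$ and $B\sim S_t$. By \eqref{eq:tilde}, replacing $A$ by $\tilde A$ costs at most $C\e^{-\lambda\ell}[f]$. Moreover $f(\tilde ABJ)=\pi^\sharp(Q_ABJ)^*f(J_A)$. Integrating first over $B$ gives
\[\|\ee f(\tilde ABJ)\|\le\theta_\pi(t)\|f\|_\infty\,\ee\|\tilde ABJ\|^2\le\theta_\pi(t)\|f\|_\infty(1+C\e^{-\lambda\ell}).\]
Hence
\begin{equation}\label{eq:sup}
\|P_{t+\ell}f\|_\infty\le\theta_\pi(t)\|f\|_\infty+C\e^{-\lambda\ell}[f].
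\end{equation}
The first claim follows from \eqref{eq:LY}. For the second, apply \eqref{eq:LY} to $P_{t+\ell}f$ and use \eqref{eq:sup}.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $\omega\ge0$, and suppose $\|P_t\|_\pi\le C|\pi|^C\exp(-ct/\log^\omega|\pi|)$ for all $\pi$ and $t$. Then, for the unrestricted equation, any invariant probability measure $\mu\inv$ and any initial law,
\[W_1(\mu_t,\mu\inv)\le C\exp\big(-\lambda t^{1/(1+\omega)}\big).\]
\end{prop}

\begin{proof}
Let $F$ be homogeneous with $[F]\le2$. Write $\epsilon_t$ for any bound of the announced form. For unit $J\in\cJ$ and $y\in\C^r$, put $\Phi(g)=P_tF(Jgy)$, where $g\in G$ is represented by a unitary matrix. By \eqref{eq:lip} these functions are uniformly Lipschitz.

The mean of $\Phi$ is $P_tf_0(J)$, where $f_0(J)=\int F(Jgy)\,\dd g$. By transitivity $f_0$ does not depend on $y$, and $f_0(JZ)=\|Z\|^2f_0(J)$. With $A,B\sim S_{t/2}$, \eqref{eq:tilde} and \eqref{eq:mass} give
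\[
P_tf_0(J)=\ee\big(f_0(J_A)\|Q_ABJ\|^2\big)+O(\e^{-\lambda t})=b_t+O(\e^{-\lambda t}),
\]
where $b_t=\ee\big(f_0(J_A)\tr(Q_A\rho\inv Q_A^*)\big)$ is bounded and independent of $J$.

For a unit vector $\xi$ we have $\int\Phi(g)\pi(g)\xi\,\dd g=P_tf(J)$, where $f(J)=\int F(Jgy)\pi(g)\xi\,\dd g$ belongs to $\mathcal B_\pi$ and $[f]\le2$. We apply Parseval's identity, using the bound on $\nabla\Phi$ for the terms with $|\pi|>n$. For $n\geq3$ this gives
\[\Big\|\Phi-\int\Phi\Big\|_{\mathrm L^2}^2\le Cn^C\exp(-ct/\log^\omega n)+Cn^{-2}.\]
For $\log n$ a small multiple of $t^{1/(1+\omega)}$, this is at most $\epsilon_t$. A uniformly Lipschitz function on $G$ with $\mathrm L^2$ norm $\eta\le1$ is bounded by $C\eta^{2/(2+\dim G)}$. Therefore $|P_tF(z)-b_t\|z\|^2|\le\epsilon_t\|z\|^2$ for all $z\in\cJ\C^r$.

Now let $x$ be a unit vector of the unrestricted space, $p_E$ the orthogonal projector onto $E$, and $A,B\sim S_t$. Put $z=\widetilde{A|_E}\,p_EBx\in\cJ\C^r$. By \eqref{eq:mean} and \eqref{eq:tilde}, $\ee\|ABx-z\|^2\le C\e^{-\lambda t}$. With \eqref{eq:lip} we obtain $|P_{3t}F(x)-b_t|\le\epsilon_t$. Integrate this against $\mu_0$ and $\mu\inv$, and use Kantorovich--Rubinstein duality.
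\end{proof}

If $r=1$, the hypothesis is empty and we get \eqref{eq:exp}. This is the purifying case of \cite{BFPP}. \emph{From now on $r\ge2$.} For a finite positive measure $m$ on $G$, define its defect
\[
\df_\pi(m)=m(G)-\|\pi(m)\|=\tfrac12\min_{\|\xi\|=\|\xi'\|=1}\int\|\pi(g)\xi-\xi'\|^2\,\dd m(g).
\]
It is monotone and superadditive in $m$, and invariant under left and right translations. The next lemma shows that it is enough to bound it near one pair $(Q,J)$.

\begin{lem}\label{lem:spread}
Let $s\ge0$, let $Q_1\in\cQ$ and $J_1\in\cJ$ be nonzero, and let $\mathcal U$ be a neighborhood of $(Q_1,J_1)$ in $\cQ\times\cJ$. There are $T,c>0$ such that, for all $t\ge T$ and all $\pi$,
\[1-\theta_\pi(t)\ge c\inf_{(Q',J')\in\mathcal U}\df_\pi(\nu_s^{Q',J'}).\]
\end{lem}

\begin{proof}
Let $Q,J$ have norm one, and let $A,B\sim S_{t_1}$ with $t_1\ge T_1$. By \eqref{eq:mass} and $\ee\|A\|^2\le k$, there is $c_1>0$, independent of $Q,J,t_1$, such that
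\[
\ee\big(\|QAJ_1\|^2;\ \|QAJ_1\|>c_1\|A\|\big)\ge c_1,\qquad
\ee\big(\|Q_1BJ\|^2;\ \|Q_1BJ\|>c_1\|B\|\big)\ge c_1.
\]
Let $\varepsilon>0$. Since $J_1Q_1\in\Gamma$, there are $s'$ and $z\ne0$ such that, for $A',B'\sim S_{s'}$, both $zA'$ and $zB'$ are within $\varepsilon$ of $J_1Q_1$ with positive probability. On the intersection of all these events,
\[zQAA'=(QAJ_1)Q',\qquad zB'BJ=J'(Q_1BJ),\]
with $Q'\in\cQ$ and $J'\in\cJ$ within $\varepsilon/c_1$ of $Q_1$ and $J_1$. Fix $\varepsilon$ so small that $(Q',J')\in\mathcal U$. By \eqref{eq:mix}, the measure $\nu^{Q,J}_{2t_1+2s'+s}$ dominates a mixture of translates of the $\nu_s^{Q',J'}$, with total weight bounded below. Its mass is at most one, so the lemma follows.
\end{proof}

\begin{thm}[Varj\'u {\cite[Theorem 6]{Va}}]\label{thm:Va}
Let $G$ be a connected compact semisimple Lie group. There are $c>0$ and a finite set $\mathcal R$ of nontrivial irreducible representations such that, for all $m$ and $\pi$,
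\[\df_\pi(m)\ge c\,(\log|\pi|)^{-2}\min_{\pi'\in\mathcal R}\df_{\pi'}(m).\]
\end{thm}

Put $\sigma=\bigoplus_{\pi'\in\mathcal R}\pi'$. A proper closed subgroup of $G$ fixes a nonzero vector in some $\pi$, by the Peter--Weyl theorem. Applying Theorem~\ref{thm:Va} to its Haar measure, we see that
\begin{equation}\label{eq:sigma}
\text{a subgroup of $G$ is dense if and only if it fixes no nonzero vector of $\sigma$.}
\end{equation}
As $\sigma$ is finite-dimensional, any set generating a dense subgroup has a finite subset that does so.

\begin{prop}\label{prop:polylog}
There are $T\ge T_1$ and $c>0$ such that $\theta_\pi(t)\le1-c(\log|\pi|)^{-2}$ for all $t\ge T$ and all $\pi$.
\end{prop}

\begin{proof}
Call a tuple $(u_0,\dots,u_n)$ of unitaries in $\cZ$ \emph{synchronous} if, for every $\varepsilon>0$, there is a single time $s$ such that each $J_0u_lQ_0$ is within $\varepsilon$ of $\C\cdot\operatorname{supp}S_s$. Constant tuples are synchronous, and so are entrywise products of synchronous tuples. A tuple whose entries all equal $uv$ or $vu$, for fixed unitaries $u,v\in\cZ$, is synchronous, because the order of two factors does not affect the total time. Hence any tuple of commutators is synchronous.

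Choose $u_0=\Id$ and commutators $u_1,\dots,u_n$ generating a dense subgroup of $G$. For $\pi'\in\mathcal R$, no unit vectors $\xi,\xi'$ satisfy $\pi'(\hat u_l)\xi=\xi'$ for all $l$. By compactness, this persists under small perturbations of the $\hat u_l$. For a suitable $s$, the support of $\nu_s^{Q_0,J_0}$ contains such perturbations. Thus $\min_{\pi'\in\mathcal R}\df_{\pi'}(\nu_s^{Q,J})$ is positive at $(Q_0,J_0)$, and by continuity it is bounded below nearby. Apply Theorem~\ref{thm:Va} and Lemma~\ref{lem:spread}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:trans}, either (i) or (ii) gives the assumptions of this section. Take $t=T$ and $\ell$ a large multiple of $\log|\pi|$ in Lemma~\ref{lem:LY}. Then $\|P_{T+2\ell}\|_\pi\le1-c(\log|\pi|)^{-2}$, and iteration gives
\begin{equation}\label{eq:cube}
\|P_t\|_\pi\le C\exp(-ct/\log^3|\pi|).
\end{equation}
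Proposition~\ref{prop:transfer} with $\omega=3$ proves (iii). Conversely, an invariant measure always exists, so (iii) implies (ii). It also implies (i), with any point in the support of $\mu\inv$.
\end{proof}

\section{Exponential convergence for invertible jump operators}\label{sec:B}

We now assume in addition that the $C_j$ are invertible on $E=\C^k$. Then $S_t$ is invertible, and its inverse also solves a linear equation, so both have moments of all orders. In particular, the invertible elements of $\Gamma$ are dense in $\Gamma$.

\subsection{The holonomy group}
Let $X$ and $Y$ be the real Zariski closures of $\cQ$ and $\cJ$. They are cones, and $XY\subset\cZ$ because $\cZ$ is algebraic. The group $\cZ\setminus\{0\}$ is connected, so it preserves each irreducible component of $X$ and of $Y$. Let $\Lambda$ be the group of invertible $v$ with $Xv=X$ and $vY=Y$. It contains the invertible elements of $\Gamma$, because the decreasing sequences of algebraic sets $Xv^n$ and $v^nY$ stabilize.

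\begin{lem}\label{lem:sheets}
The irreducible components can be labelled $X_1,\dots,X_p$ and $Y_1,\dots,Y_p$ so that $X_aY_b\ne\{0\}$ if and only if $a=b$. Distinct components meet only at $0$. The group $\Lambda$ acts transitively on the labels, by $vY_a=Y_{va}$ and $X_av^{-1}=X_{va}$.
\end{lem}

\begin{proof}
Call $X_a$ and $Y_b$ paired if $X_aY_b\ne\{0\}$. Each component is paired with at least one, since $\Gamma$ acts irreducibly. Suppose $X_a$ is paired with distinct $Y_b$ and $Y_{b'}$. The sets $\cQ$ and $\cJ$ are Zariski dense in each component. We can thus choose $J\in\cJ\cap Y_b$, $J'\in\cJ\cap Y_{b'}\setminus Y_b$ and $Q\in\cQ\cap X_a$ with $QJ\ne0$ and $QJ'=\Id$.

The idempotent $J'Q\in\Gamma$ is a limit of elements $v_l\in\Lambda$, hence also of $v_l^n$ for any fixed $n$. For a suitable $n$, these powers preserve every component. So $J'(QJ)\in Y_b$, whence $J'\in Y_b$, a contradiction. The symmetric argument shows that the pairing is a bijection.

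An element of two components of $Y$ is annihilated by all of $X$, so it is zero, and likewise for $X$. Finally, the union of the $Y_a$ over a $\Lambda$-orbit is $\Gamma$-invariant. It therefore contains $\cJ$, hence $Y$.
\end{proof}

Consider the bipartite graph on the nonzero elements of $X$ and $Y$, in which $Q$ and $J$ are adjacent if $QJ\ne0$. Give the step $J\to Q$ the label $\widehat{QJ}\in G$, and the reverse step the inverse label. The \emph{holonomy} of a path is the product of its labels, from right to left. Since $X_a$ is irreducible, any two nonzero points of $Y_a$ have a common neighbor. The connected components of the graph are thus indexed by $a$. The group $\Lambda$ acts on the labelled graph by $Q\mapsto Qv^{-1}$, $J\mapsto vJ$.

Let $\Hol(J)$ be the closure of the group of holonomies of loops based at $J$. This is the analogue of Brin's transitivity group.

\begin{lem}\label{lem:dich}
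Either $\Hol(J)=G$ for all nonzero $J\in Y$, or $\Hol(J)=\{1\}$ for all nonzero $J\in Y$.
\end{lem}

\begin{proof}
For $v\in\Lambda$ we have $\Hol(vJ_0)=\Hol(J_0)$. If $Q_0vJ_0\ne0$, the path $vJ_0\to Q_0\to J_0$ has holonomy $\widehat{Q_0vJ_0}$, which therefore normalizes $\Hol(J_0)$. Such elements are dense in $G$. So $\Hol(J_0)$ is normal, and equals $G$ or $\{1\}$. By Lemma~\ref{lem:sheets}, every $\Hol(J)$ is conjugate to it.
\end{proof}

\subsection{Small values of polynomials}
The Feller semigroup $(P_t)_t$ on the unit sphere of $\cJ$ has an invariant probability measure $\chi$. Since $\int JJ^*\dd\chi=r\rho\inv>0$, we have for homogeneous $f\ge0$ and all matrices $M$
\begin{equation}\label{eq:chi}
\int\ee f(S_tJ)\,\dd\chi(J)=\int f\,\dd\chi,\qquad\int\|MJ\|^2\,\dd\chi(J)\ge c\|M\|^2.
\end{equation}
The next two lemmas adapt Furstenberg's properness argument and Guivarc'h's regularity theorem; compare \cite{Gu,GL}.

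\begin{lem}\label{lem:proper}
Each $Y_a$ has positive $\chi$-measure, and its proper algebraic subcones are $\chi$-null.
\end{lem}

\begin{proof}
Among the irreducible algebraic subcones of $Y$ with positive measure, let $\mathcal C$ be the family of those of least dimension. Algebraic cones of lower dimension are null. Distinct members of $\mathcal C$ thus have null intersection, and $\sum_{\Xi\in\mathcal C}\chi(\Xi)\le1$. For $M\ne0$ put
\[h(M,\Xi)=\frac{\int_\Xi\|MJ\|^2\dd\chi}{\int\|MJ\|^2\dd\chi}\le C\chi(\Xi).\]
This is continuous and scale invariant in $M$. So $h$ attains its maximum over $M\neq0$ and $\Xi\in\mathcal C$, and the maximizing $\Xi$ form a finite family $\mathcal C_0$.

By \eqref{eq:chi}, $h(M,\Xi)$ is an average of $h(MS_t,S_t^{-1}\Xi)$ with a strictly positive density. The cone $S_t^{-1}\Xi$ is either null or in $\mathcal C$. By maximality, $S_t^{-1}$ almost surely maps $\mathcal C_0$ into itself, so it permutes $\mathcal C_0$. The union of $\mathcal C_0$ is then $\Gamma$-invariant, so it contains $\cJ$ and equals $Y$. Hence each $Y_a$ belongs to $\mathcal C_0$, and both claims follow.
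\end{proof}

Fix an integer $D\geq1$. Let $\mathcal P_a$ be the space of restrictions to $Y_a$ of real polynomials $q$ such that $q(JZ)=\|Z\|^Dq(J)$ for $J\in Y_a$ and $Z\in\cZ$. It is finite-dimensional. Let $\|q\|$ be the maximum of $|q|$ on the unit sphere of $Y_a$.

\begin{lem}\label{lem:small}
There are $C,c>0$ such that for all $t\ge0$, all $a$, all $q\in\mathcal P_a$ and all unit $J\in\cJ$,
\[\ee\Big(\|S_tJ\|^2;\ S_tJ\in Y_a,\ |q(S_tJ)|<\e^{-Ct}\|q\|\,\|S_tJ\|^D\Big)\le C\e^{-ct}.\]
The same holds for $QS_t\in X_a$ with unit $Q\in\cQ$, and polynomials satisfying $q(ZQ)=\|Z\|^Dq(Q)$.
\end{lem}

\begin{proof}
\emph{Step 1: one block.} For $0\ne q\in\mathcal P_a$, let $O_\varepsilon(q)$ be the set of unit $J\in Y_a$ with $|q(J)|\le\varepsilon\|q\|$. For any fixed $C$, the $\chi$-measure of its $C\varepsilon$-neighborhood tends to $0$ with $\varepsilon$, uniformly in $q$. Otherwise a limit of polynomials of norm one would vanish on a set of positive measure, contradicting Lemma~\ref{lem:proper}.

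Call $w\in\Gamma\setminus\{0\}$ \emph{$q$-bad} if some unit $J\in\cJ$ satisfies $\|wJ\|\ge\varepsilon\|w\|$ and $wJ/\|wJ\|\in O_\varepsilon(q)$. Suppose that $\varsigma(w)\le\varepsilon^2\|w\|$. For every unit $J'\in\cJ$ with $\|wJ'\|\ge\varepsilon\|w\|$, \eqref{eq:tilde} shows that $wJ'/\|wJ'\|$ is within $C\varepsilon$ of $J_wu/\|J_w\|$ for some unitary $u\in\cZ$. The set $O_\varepsilon(q)$ is invariant under these unitaries. So if $w$ is also $q$-bad, all these points lie within $C\varepsilon$ of $O_\varepsilon(q)$.

We now use $\|w\|^2\le C\int\|wJ'\|^2\dd\chi(J')$ and the invariance of $\chi$ to get
\[
\ee\big(\|S_\ell\|^2;\ S_\ell\text{ is $q$-bad}\big)\le C\chi\big(\operatorname{dist}(\cdot,O_\varepsilon(q))\le C\varepsilon\big)+C\varepsilon^2+\varepsilon^{-4}\,\ee\,\varsigma(S_\ell)^2.
\]
We can therefore fix $\varepsilon$, and then $\ell>0$, such that for all $a$ and all nonzero $q\in\mathcal P_a$,
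\begin{equation}\label{eq:half}
\ee\big(\|S_\ell\|^2(\mathbf 1_{S_\ell\text{ is $q$-bad}}+\varepsilon^2)\big)\le\tfrac12.
\end{equation}

\emph{Step 2: many blocks.} Conditioning on an initial time interval, we may assume $t=n\ell$. Write $S_t=w_1\cdots w_n$ with $w_l\sim S_\ell$, and put
\[
J_l=w_l\cdots w_nJ,\qquad J_{n+1}=J,\qquad q_l=q\circ(w_1\cdots w_{l-1}),\qquad\varkappa=\prod_{l=1}^n\|w_l\|\,\|w_l^{-1}\|.
\]
Here $q_l$ is defined on the component $(w_1\cdots w_{l-1})^{-1}Y_a$, and $\|q\|\le\|q_l\|\prod_{l'<l}\|w_{l'}^{-1}\|^D$. On the event in the statement, $J_l$ lies in this component and
\[|q_l(J_l)|=|q(J_1)|\le\e^{-Ct}\varkappa^D\|q_l\|\,\|J_l\|^D\qquad(1\le l\le n).\]
Suppose moreover that $\varkappa^D\le\varepsilon\e^{Ct}$. Then for every $l$, either $w_l$ is $q_l$-bad or $\|J_l\|<\varepsilon\|w_l\|\,\|J_{l+1}\|$. Thus
\[\|S_tJ\|^2\le\prod_{l=1}^n\|w_l\|^2(\mathbf 1_{w_l\text{ is $q_l$-bad}}+\varepsilon^2).\]
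Since $q_l$ depends only on $w_1,\dots,w_{l-1}$, we can integrate over $w_n,\dots,w_1$ in turn. By \eqref{eq:half}, the product has expectation at most $2^{-n}$. The remaining case contributes at most
\[\ee\big(\|S_tJ\|^2;\ \varkappa^D>\varepsilon\e^{Ct}\big)\le(\varepsilon\e^{Ct})^{-1/D}\big(\ee\|S_\ell\|^3\|S_\ell^{-1}\|\big)^n,\]
which decays exponentially when $C$ is large.

\emph{Step 3: the right action.} The norm $|Q|=\tr(Q\rho\inv Q^*)^{1/2}$ satisfies $\ee|QS_t|^2=|Q|^2$. So $f\mapsto\ee f(\cdot\,S_t)$ is a Feller semigroup on the corresponding sphere of $\cQ$, and has an invariant measure. Radial projection and reweighting give a probability $\chi'$ on $\{\|Q\|=1\}$ satisfying the analogue of the identity in \eqref{eq:chi}. The nonzero matrix $M=\int Q^*Q\,\dd\chi'$ satisfies $\ee(S_t^*MS_t)=M$. Its kernel is invariant, so $M>0$, which gives the analogue of the inequality in \eqref{eq:chi}. Lemma~\ref{lem:proper} and Steps 1 and 2 now apply with all products reversed.
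\end{proof}

\subsection{Full holonomy}

\begin{prop}\label{prop:NC}
Assume that $\Hol=G$. There are $C,\kappa>0$ such that, for all $0<\eta<1$, all $t\ge C\log(1/\eta)$, all unit $Q\in\cQ$, $J\in\cJ$ and all unit vectors $\xi,\xi'$,
\[\nu_t^{Q,J}\{g:\|\sigma(g)\xi-\xi'\|\le\eta\}\le C\eta^\kappa.\]
\end{prop}

\begin{proof}
\emph{Step 1: a polynomial that detects proper subgroups.} Fix $a$. Choose finitely many loops, based at one point of $Y_a$, whose holonomies generate a dense subgroup. Replace their distinct vertices by variables $Q_1,\dots,Q_m\in X_a$ and $J_1,\dots,J_n\in Y_a$. Let $Z_l\in\cZ$ be the product along the $l$-th loop of the matrices $Q_iJ_j$ for the steps $J_j\to Q_i$, and $(Q_iJ_j)^*$ for the reverse steps. Put
\[
\Psi=\Big(\prod_l\|Z_l\|^{2}\Big)^{D'}\det\sum_l\big(\sigma(\hat Z_l)-\Id\big)^*\big(\sigma(\hat Z_l)-\Id\big).
\]
The entries of $\sigma(\hat Z)$ are polynomials in those of $Z\otimes\bar Z/\|Z\|^2$, and $\|Z\|^2=\tr(Z^*Z)/r$. So $\Psi$ is a polynomial when the integer $D'$ is large.

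Multiplying a vertex by a unitary of $\cZ$ either leaves all the $Z_l$ unchanged or conjugates them simultaneously. In each variable, $\Psi$ is therefore of the type considered in Lemma~\ref{lem:small}. By \eqref{eq:sigma}, $\Psi>0$ at the original vertices, which we normalize to have norm one.

\emph{Step 2: many independent samples.} Let $A,B\sim S_s$. Let $\mathfrak m$ be the image of $\|QA\|^2\dd\pp$ by $QA/\|QA\|$, and $\mathfrak n$ the image of $\|BJ\|^2\dd\pp$ by $BJ/\|BJ\|$. Both have mass at most $k$. Let $\mathcal E_a$ be the set of pairs of unit elements $(Q',J')\in X_a\times Y_a$ with $Q'J'\ne0$ and $\|\sigma(\widehat{Q'J'})\xi-\xi'\|\le\eta$. Since $\|QABJ\|\le\|QA\|\,\|BJ\|$,
\[\nu_{2s}^{Q,J}\{g:\|\sigma(g)\xi-\xi'\|\le\eta\}\le\sum_a(\mathfrak m\otimes\mathfrak n)(\mathcal E_a).\]
Two applications of Jensen's inequality give
\begin{equation}\label{eq:jensen}
(\mathfrak m\otimes\mathfrak n)(\mathcal E_a)^{mn}\le C\,(\mathfrak m^{\otimes m}\otimes\mathfrak n^{\otimes n})\big\{(Q_i,J_j)\in\mathcal E_a\text{ for all }i,j\big\}.
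\end{equation}
On the last event, the steps of a loop send $\xi$ to $\xi'$ and back, each up to an error $\eta$. So $\|\sigma(\hat Z_l)\xi-\xi\|\le C\eta$ for all $l$, and $\Psi\le C\eta^2$.

On the other hand, replace the original vertices by the random ones, one at a time. By Lemma~\ref{lem:small}, each replacement multiplies $\Psi$ by at least $\e^{-Cs}$, except on a set of mass $C\e^{-cs}$. Hence $\Psi\ge c\,\e^{-Cs}$ on $X_a^m\times Y_a^n$, outside a set of mass $C\e^{-cs}$.

Take $s$ to be a small multiple of $\log(1/\eta)$. For small $\eta$ the two bounds on $\Psi$ are incompatible, so the right side of \eqref{eq:jensen} is at most $C\e^{-cs}$. This proves the claim for $t=2s$. Larger $t$ follow from \eqref{eq:mix} with $t_1=0$.
\end{proof}

For a probability measure $m$ on $G$, let $m^\delta$ be its convolution with the normalized indicator function of the ball of radius $\delta$.

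\begin{thm}[Benoist--de Saxc\'e {\cite[Lemma 2.5]{BdS}}]\label{thm:flat}
Let $G$ be a connected compact simple Lie group and let $\alpha,\kappa>0$. There is $\varepsilon>0$ such that the following holds for all small $\delta$. Let $m$ be a symmetric probability measure with $\|m^\delta\|_{\mathrm L^2}^2\ge\delta^{-\alpha}$. Suppose that, for all $\eta\ge\delta$, the $\eta$-neighborhood of every proper closed connected subgroup has $m*m$-measure at most $\delta^{-\varepsilon}\eta^\kappa$. Then $\|m^\delta*m^\delta\|_{\mathrm L^2}\le\delta^\varepsilon\|m^\delta\|_{\mathrm L^2}$.
\end{thm}

\begin{prop}\label{prop:full}
If $\Hol=G$, then \eqref{eq:exp} holds.
\end{prop}

\begin{proof}
We first iterate Theorem~\ref{thm:flat} as in \cite{BG,BdS}. Let $|\pi|$ be large, and take $\delta=c/|\pi|$ such that $\|\pi(g)-\Id\|\le\frac12$ on the ball of radius $\delta$. Let $t_\pi$ be a large multiple of $\log|\pi|$. Let $m$ be the normalization of $\nu_{t_\pi}^{Q,J}$, for unit $Q,J$. By \eqref{eq:mass}, \eqref{eq:sigma} and Proposition~\ref{prop:NC}, for $\eta\ge\delta$, the measure $m$ gives mass at most $C\eta^\kappa$ to the $\eta$-neighborhood of any coset of a proper closed subgroup.

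Let $\check m$ be the image of $m$ by inversion, and put $m_0=\check m*m$ and $m_{l+1}=m_l*m_l$. These measures are symmetric. They are mixtures of translates of $m$, so they obey the same bound. Also $\|m_0^\delta\|_{\mathrm L^2}^2\le C\delta^{-\dim G}$ and $\|m_{l+1}^\delta\|_{\mathrm L^2}\le C\|m_l^\delta*m_l^\delta\|_{\mathrm L^2}$. By Theorem~\ref{thm:flat}, $\|m_l^\delta\|_{\mathrm L^2}^2\le\delta^{-1/2}$ for some $l$ bounded independently of $\pi,Q,J$. Parseval's identity gives
\[\tfrac14\dim\pi\,\|\pi(m)\|^{2^{l+2}}=\tfrac14\dim\pi\,\|\pi(m_l)\|^2\le\delta^{-1/2}.\]
As $\dim\pi\ge c|\pi|$, we obtain $\theta_\pi(t_\pi)\le C|\pi|^{-2\tau}$ for a fixed $\tau>0$.

Lemma~\ref{lem:LY}, with $\ell$ a large multiple of $\log|\pi|$, now gives $\|P_{t_\pi+2\ell}\|_\pi\le|\pi|^{-\tau}$ for large $|\pi|$. Since $t_\pi+2\ell\le C\log|\pi|$, iteration yields $\|P_t\|_\pi\le C|\pi|^\tau\e^{-ct}$. The finitely many other $\pi$ are covered by \eqref{eq:cube}. Apply Proposition~\ref{prop:transfer} with $\omega=0$.
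\end{proof}

\subsection{Trivial holonomy}
Assume that $\Hol=\{1\}$, and fix a nonzero base point in each $Y_a$. For nonzero $J\in Y_a$, let $\beta(J)$ be the holonomy of any path from $J$ to the base point. For nonzero $Q\in X_a$, let $\alpha(Q)$ be that of any path from the base point to $Q$. For $v\in\Lambda$, let $\gamma(v,a)$ be the value of $\beta$ at the image under $v$ of the base point of $Y_a$. Then, for $J\in Y_a$, $QJ\ne0$ and $0\neq Z\in\cZ$,
\begin{equation}\label{eq:cocycle}
\widehat{QJ}=\alpha(Q)\beta(J),\qquad\beta(JZ)=\beta(J)\hat Z,\qquad\beta(vJ)=\gamma(v,a)\beta(J).
\end{equation}
By the first identity, $\beta$ is locally Lipschitz, hence Lipschitz on the unit sphere of $Y$. By the last, $\gamma$ is continuous and $\gamma(vw,a)=\gamma(v,wa)\gamma(w,a)$.

\begin{lem}\label{lem:tensor}
There is an isomorphism $\C^k\simeq\bigoplus_aV_a\otimes\C^r$ in which each $v\in\Lambda$ maps $V_a\otimes\C^r$ onto $V_{va}\otimes\C^r$ as $v_a\otimes u$, where $u$ is a unitary representing $\gamma(v,a)$.
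\end{lem}

\begin{proof}
Let $V_a$ be the complex span of $\{J\in Y_a\setminus\{0\}:\beta(J)=1\}$, and map $J\otimes y$ to $Jy$. This map is onto, since the ranges of the $J\in\cJ$ span $\C^k$.

Suppose $\sum_{a,l}J_{a,l}e_l=0$, with $J_{a,l}\in V_a$ and $(e_l)$ a basis of $\C^r$. If $Q\in X_a$ and $\alpha(Q)=1$, then $QV_a\subset\C\,\Id$ and $QV_b=\{0\}$ for $b\ne a$. Applying $Q$ gives $QJ_{a,l}=0$ for all $l$. Every element of $X_a$ is a $\cZ$-multiple of such a $Q$. So $XJ_{a,l}=\{0\}$, and $J_{a,l}=0$. Finally, take $v_a(J)=vJu^{-1}$.
\end{proof}

Let $m_{t,a}$ be the image by $\gamma(S_t,a)$ of the restriction of $\pp$ to $\{S_ta=a\}$. By \eqref{eq:cocycle}, for nonzero $Q\in\cQ\cap X_a$ and $J\in\cJ\cap Y_a$, a translate of $\nu_t^{Q,J}$ is absolutely continuous with respect to $m_{t,a}$. Proposition~\ref{prop:polylog} and \eqref{eq:sigma} therefore show that
\begin{equation}\label{eq:nocoset}
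\text{for $t\ge T$, the measure $m_{t,a}$ is not carried by a coset of a proper closed subgroup.}
\end{equation}

\begin{lem}\label{lem:gap}
Let $s=T+1$. Either $\inf_\pi\df_\pi(m_{s,a})>0$ for some $a$, or Lemma~\ref{lem:tensor} gives a splitting whose kick group is dense in $G$ and has no spectral gap.
\end{lem}

\begin{proof}
Assume that the infimum vanishes for every $a$. Given $a$, there are $\pi_n$ and unit vectors $\xi_n,\xi_n'$ such that, after extraction, $\|\pi_n(g)\xi_n-\xi_n'\|\to0$ for $m_{s,a}$-almost every $g$. So $m_{s,a}$ is carried by a coset $g_0\Theta$ of the Borel subgroup
\[\Theta=\{g\in G:\|\pi_n(g)\xi_n-\xi_n\|\to0\}.\]
This subgroup is dense by \eqref{eq:nocoset}. It is proper by dominated convergence, since $\int\|\pi_n(g)\xi_n-\xi_n\|^2\dd g=2$. By Steinhaus' theorem and the connectedness of $G$, it is Haar null.

We claim that no nonconstant smooth curve lies in $g_0\Theta$ for almost every value of its parameter. Otherwise, by translation, we get a curve $\varphi$ lying almost everywhere in $\Theta$, with $\varphi(0)=1$ and $\varphi'(0)\ne0$. As $\Theta$ is dense and the Lie algebra $\mathfrak g$ is simple, there are $g_l\in\Theta$ such that the $\Ad(g_l)\varphi'(0)$ form a basis of $\mathfrak g$. The map $(z_l)_l\mapsto\prod_lg_l\varphi(z_l)g_l^{-1}$ is a local diffeomorphism at $0$, with values almost everywhere in $\Theta$. This contradicts the fact that $\Theta$ is null.

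Let $S_t^{\rm c}$ solve the linear equation without its $\dd N_j$ terms. It equals $S_t$ when no jump has occurred, an event of positive probability independent of the $W_i$. It is a continuous process in $\Lambda$, so it fixes all labels. Hence $U_t=\gamma(S_t^{\rm c},a)$ is a continuous L\'evy process in $G$, and $U_s\in g_0\Theta$ almost surely. By Hunt's theorem \cite{Hu}, $U$ has the law of the solution of a Stratonovich equation
\[\dd U_t=\Big(\zeta_0\,\dd t+\sum_{l\ge1}\zeta_l\circ\dd B_l(t)\Big)U_t,\qquad\zeta_l\in\mathfrak g,\]
with independent Brownian motions $B_l$. We show that all the $\zeta_l$ vanish.

Suppose, say, that $\zeta_1\ne0$. For real $z$ and $0<\tau\le s$, let $U^z$ be the solution with $B_1(t)$ replaced by $B_1(t)+z\min(t,\tau)$. Then $U_t^{-1}U_t^z$ solves a linear ordinary differential equation with coefficient $z\mathbf 1_{t\le\tau}\Ad(U_t^{-1})\zeta_1$. So $z\mapsto U_s^z$ is smooth, and its derivative at $0$ is $U_s\int_0^\tau\Ad(U_t^{-1})\zeta_1\,\dd t$. For small $\tau$ this is nonzero with positive probability. By the Cameron--Martin and Fubini theorems, almost surely $U_s^z\in g_0\Theta$ for almost every $z$. This contradicts the claim.

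Thus $U_t=\exp(t\zeta_0)$. For $z\in[0,1]$, consider the event that all jumps before time $s$ occur in $[1-z,1-z+T]$. It shows that $\exp(z\zeta_0)\,g\exp((1-z)\zeta_0)\in g_0\Theta$ for $m_{T,a}$-almost every $g$. By Fubini's theorem and the claim, almost every $g$ centralizes $\zeta_0$. By \eqref{eq:nocoset}, $\zeta_0=0$.

We have shown that $\gamma(S_t^{\rm c},a)=1$ for all $a$, so $S_t^{\rm c}\in\bigoplus_a\End(V_a)\otimes\Id$. Differentiating $\ee S_t^{\rm c}$ and $\ee(W_i(t)S_t^{\rm c})$ at $0$ shows that $K$ and the $L_i$ belong to this algebra. Each $C_j$ lies in $\Gamma$, hence in $\Lambda$, so we have a splitting. Every finite sequence of jumps has positive probability. So $m_{s,1}$ is purely atomic, and its atoms include $1$ and generate the kick group $\Delta$. By \eqref{eq:nocoset}, $\Delta$ is dense. Taking $a=1$ above gives $\Delta\subset\Theta$, so $\Delta$ has no spectral gap.
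\end{proof}

\begin{prop}\label{prop:trivial}
If $\Hol=\{1\}$ and $\inf_\pi\df_\pi(m_{s,a})>0$ for some $a$, then \eqref{eq:exp} holds.
\end{prop}

\begin{proof}
\emph{Step 1: a uniform bound on $\theta_\pi$.} Fix a nonzero $Q_1\in\cQ\cap X_a$. If $va=a$, then $\{J\in Y_a:Q_1vJ=0\}$ is a proper algebraic subcone of $Y_a$. By Lemma~\ref{lem:proper} and Fubini's theorem, there is $J_1\in\cJ\cap Y_a$ such that $Q_1S_sJ_1\ne0$ almost surely on $\{S_sa=a\}$.

Let $\eta>0$. After removing from this event a set of probability at most $\eta$, we have $\|QS_sJ\|^2\ge c_\eta>0$ for all $(Q,J)$ in a neighborhood $\mathcal U$ of $(Q_1,J_1)$, which we may take inside $X_a\times Y_a$. By \eqref{eq:cocycle},
\[\df_\pi(\nu_s^{Q,J})\ge c_\eta\big(\df_\pi(m_{s,a})-2\eta\big)\qquad\text{on }\mathcal U.\]
Taking $\eta$ small, Lemma~\ref{lem:spread} provides $T'$ with $\sup_\pi\theta_\pi(T')<1$.

\emph{Step 2: removing the factor $|\pi|$ from Lemma~\ref{lem:LY}.} For $f\in\mathcal B_\pi$ put $f^\flat(J)=\pi(\beta(J))f(J)$ and $f^\flat(0)=0$. By \eqref{eq:cocycle},
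\[
f^\flat(JZ)=\|Z\|^2f^\flat(J),\qquad(P_tf)^\flat(J)=\ee\big(\pi(\gamma(S_t,a))^{-1}f^\flat(S_tJ)\big)\quad(J\in Y_a).
\]
Thus \eqref{eq:two} holds for $f^\flat$ without the factor $|\pi|$. The unitary factor in the last formula depends on $J$ only through $a$, and the unit spheres of distinct $Y_a$ are at positive distance. So for some constant $C'$,
\[[(P_\ell f)^\flat]\le C\e^{-\lambda\ell}[f^\flat]+C'\|f\|_\infty.\]

Next let $w\in\Gamma$ be invertible, and recall that $\tilde w=wJQ_w$ with $Q_wJ=\Id$. If $J'\in\cJ$ and $\tilde wJ'\ne0$, then $J$ and $J'$ lie in the same $Y_a$, and $\beta(J')=\beta(J)\widehat{Q_wJ'}$. Hence $\beta(\tilde wJ')=\gamma(w,a)\beta(J')=\beta(wJ')$. Whether or not $\tilde wJ'$ vanishes, we get
\[\|f(wJ')-f(\tilde wJ')\|=\|f^\flat(wJ')-f^\flat(\tilde wJ')\|.\]
So \eqref{eq:sup} holds with $[f^\flat]$ in place of $[f]$.

For the norm $\|f\|'=\max(\|f\|_\infty,[f^\flat]/C')$, these two inequalities give $\|P_t\|'\le C$ and $\|P_{T'+2\ell}\|'\le\theta_\pi(T')+C\e^{-\lambda\ell}$. By Step 1, $\|P_t\|'\le C\e^{-ct}$ uniformly in $\pi$. Since $\beta$ is Lipschitz, $c\|f\|_\pi\le\|f\|'\le C|\pi|\,\|f\|_\pi$. Apply Proposition~\ref{prop:transfer} with $\omega=0$.
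\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Proposition~\ref{prop:trans} gives the standing assumptions, and the case $r=1$ follows from Proposition~\ref{prop:transfer}. For $r\ge2$, the main assertion follows from Lemma~\ref{lem:dich}, Proposition~\ref{prop:full}, Lemma~\ref{lem:gap} and Proposition~\ref{prop:trivial}.

In case (a), every kick group is trivial. In case (c) there is no splitting, since the eigenvalues of an element of $\bigoplus_a\End(V_a)\otimes\Id$ have multiplicity at least $r$.

For (b) we use \cite[Theorem 1.2]{BdS}: a dense subgroup of a connected compact simple Lie group has a spectral gap if its adjoint action has algebraic entries in some basis of $\mathfrak g$. Let $\Delta^+$ be the semigroup of classes of the unitary factors $u$ that define $\Delta$. It is dense in $G$, because its closure is a group. The ratios of eigenvalues of such a $u$ are ratios of nonzero eigenvalues of a product of the $C_j$, so they are algebraic. Hence $\tr\Ad(g)$ lies in the field $\mathbb F$ of real algebraic numbers for all $g\in\Delta^+$.

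The adjoint representation is absolutely irreducible, so $\Ad(\Delta^+)$ contains a basis of $\End(\mathfrak g)$. By nondegeneracy of the trace form, all elements of $\Ad(\Delta^+)$ have coordinates in $\mathbb F$ in that basis. Their $\mathbb F$-span is thus an $\mathbb F$-form of the algebra $\End(\mathfrak g)$. As $\mathbb F$ is real closed, it is a matrix algebra over $\mathbb F$. The Skolem--Noether theorem then provides the required basis of $\mathfrak g$. \qed

\section{A spectral gap is necessary for unitary jumps}\label{sec:nec}

The exception in Theorem~\ref{thm:B} cannot be removed without proving the spectral gap conjecture for $\mathrm{PU}(2)\simeq\mathrm{SO}(3)$.

\begin{prop}\label{prop:nec}
Let $k=2$, $H=0$ and $I_b=\emptyset$. Let $\{C_j\}$ be a finite set of unitaries, stable under inversion, that generates a dense subgroup $\Delta$ of $\mathrm{PU}(2)$. Then {\acc} holds, and \eqref{eq:exp} implies that $\Delta$ has a spectral gap.
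\end{prop}

\begin{proof}
The process applies each $C_j$ at rate one. So {\acc} holds and $\mu\inv$ is the uniform measure on the sphere $\pc2$. The generator is self-adjoint and preserves each space of spherical harmonics. Its eigenfunctions in these spaces are Lipschitz, so \eqref{eq:exp} forces the eigenvalues in positive degree to be at most $-\lambda$. Every nontrivial irreducible representation $\pi$ of $\mathrm{SO}(3)$ occurs in this way. Hence $\frac12\sum_j\|\pi(C_j)\xi-\xi\|^2\ge\lambda\|\xi\|^2$ for all $\pi$ and $\xi$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Kramers degeneracy}
Let $k=2n\ge4$. Let $\mathrm M_n(\mathbb H)$ be the real algebra of matrices commuting with a fixed antiunitary operator $\mathcal T$ of square $-\Id$. Assume that it contains $\mathrm iH$, the $L_i$ and the $C_j$. Then it contains $S_t$, and each plane spanned by $x$ and $\mathcal Tx$ is dark. So {\pur} fails, however many channels are monitored.

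\begin{prop}
Assume that the $C_j$ are invertible. Assume also either that the real Lie algebra generated by the $L_i$ contains $\mathfrak{sl}_n(\mathbb H)$, or that the $C_j$ generate a real Zariski dense subgroup of $\mathrm{GL}_n(\mathbb H)$. Then the invariant measure is unique and \eqref{eq:exp} holds.
\end{prop}

\begin{proof}
The semigroup $\Gamma$ contains the $C_j$. By the support theorem for diffusions, it also contains $\exp(zL_i)$ for all real $z$. In both cases its real Zariski closure thus contains $\mathrm M_n(\mathbb H)$, whose complex span is $\mathrm M_k(\C)$. So $E=\C^k$, and the real vector space $Q_0\mathrm M_n(\mathbb H)J_0$ is contained in $\cZ$ and has dimension at least $r^2$. Evaluation at a nonzero vector of $\C^r$ is injective on this space, so $r^2\le2r$. Hence $r=2$, this evaluation is onto, and $G$ is transitive. Uniqueness follows from \eqref{eq:cube} and Proposition~\ref{prop:transfer}.

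Suppose there is a splitting. The invertible elements of $\Gamma$ lie in the complex algebraic group of matrices that permute its summands by tensor products. They are complex Zariski dense in $\mathrm{GL}_k(\C)$, so $p=1$ and $\dim V_1=1$. Then $\Gamma$ is conjugate to a set of multiples of unitaries, although $J_0Q_0\in\Gamma$ has rank $2<k$. So there is no splitting, and Theorem~\ref{thm:B} applies.
\end{proof}

\subsection{A spin one in a fluctuating field}
Let $k=3$, $H=0$ and $I_p=\emptyset$, and let the $L_i$ form a basis of the real antisymmetric matrices. They act irreducibly on $\C^3$, so {\lerg} holds. But $S_t\in\mathrm{SO}(3)$, so $|x_1^2+x_2^2+x_3^2|$ is a conserved function of the unit vector $x$. Hence {\acc} fails, and it cannot be weakened to {\lerg} in Theorem~\ref{thm:A}.

\end{document}
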